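\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{theo}[defin]{Theorem}
\newtheorem{coroll}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[defin]{Example}

\title[Reduction of fractional noise to Wiener noise]{The stochastic Cauchy problem in Banach spaces:\\ reduction of fractional noise to Wiener noise}
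\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we determine when the linear Cauchy problem driven by a cylindrical fractional Brownian motion has a weak solution. The Hurst parameter $H$, the generator $A$ and the separable Banach space are arbitrary. We remove the integrability hypothesis from the existence theorem of Issoglio and Riedle. We then show that the equation with coefficient $C$ is solvable if and only if the equation with Wiener noise and coefficient $(\omega-A)^{1/2-H}C$ is solvable. Both questions are in fact settled for all Gaussian noises with stationary increments. Solvability is always equivalent to a condition on the resolvent of $A$. A reduction to Wiener noise through a function of $A$, valid in all separable Banach spaces, exists exactly when the Poisson integral of the spectral measure is a Muckenhoupt $A_2$ weight.
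\end{abstract}

\maketitle

\section{Introduction}

Linear evolution equations with additive Wiener noise are well understood. The theory in Hilbert spaces is presented by Da Prato and Zabczyk \cite{DZ}. In Banach spaces, van Neerven and Weis \cite{NW,NW2} characterised the existence of solutions and invariant measures by means of $\gamma$-radonifying operators. For a large class of analytic semigroups, Abreu et al.\ \cite{AHN} turned this characterisation into a condition on a single fractional power of the generator.

Less is known about the equation
\begin{equation}\label{eq.fbm}
\ud Y(t)=AY(t)\,\ud t+C\,\ud B(t),\qquad t\in[0,T],\qquad Y(0)=y_0,
\end{equation}
in which $B$ is a cylindrical fractional Brownian motion (fBm) with Hurst parameter $H$ in a separable Banach space $U$. Here $A$ generates a strongly continuous semigroup $S$ on a separable Banach space $V$, and $C\in\L(U,V)$. Issoglio and Riedle \cite[Th.6.3]{IR} proved that a weak solution exists if and only if $S(\cdot)C$ is stochastically integrable, provided that $S(\cdot)C$ is already known to belong to their class $\mathcal I$ of scalarly integrable functions. For $H<1/2$ this hypothesis asks for Sobolev regularity of the orbits, which they verify for analytic semigroups of negative type. The criterion itself involves a fractional integral or derivative in time, which has to be estimated in each application.

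The purpose of this paper is to give criteria that need no additional hypothesis and are expressed through the generator. Let $\omega$ be larger than the growth bound of $S$. We show that the existence of a weak solution forces $S(\cdot)C\in\mathcal I$. Moreover, for every $H\in(0,1)$, equation \eqref{eq.fbm} has a weak solution if and only if
\[
\ud Y(t)=AY(t)\,\ud t+(\omega-A)^{1/2-H}C\,\ud W(t)
\]
has one, where $W$ is a cylindrical Wiener process with the same covariance operator as $B$ (Theorem \ref{th.fbm}). Thus existence results for Wiener noise carry over to all Hurst parameters. Behind this lies an exact covariance formula in terms of complex powers of $\omega-A$, which also gives the best constants in the comparison of the two noises.

It is natural to ask which property of fBm makes such a reduction possible. We answer this question among all Gaussian noises with stationary increments. For every such noise, solvability is equivalent to a condition on the resolvent along a vertical line (Theorem \ref{th.cauchy}). The noise can be replaced in all equations by Wiener noise multiplied by a fixed function of $\omega-A$ if and only if the Poisson integral of its spectral measure is an $A_2$ weight (Theorem \ref{th.reduction}).

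The closest earlier works are the following. Brze\'zniak et al.\ \cite{BNS} give sufficient conditions for equations driven by Liouville fBm, assuming analyticity of the semigroup or non-trivial type of the space. \v{C}oupek et al.\ \cite{CMO} identify the integrands with a homogeneous Sobolev space. They characterise the existence of the stochastic convolution through $\gamma$-radonifying operators on this space, also for some non-Gaussian noises. Their condition is of the same kind as condition (b) of Theorem \ref{th.fbm}. Explicit necessary and sufficient conditions are due to Tindel et al.\ \cite{TTV} for self-adjoint generators; see also Balan \cite{Balan} for parabolic and hyperbolic equations with $H>1/2$. To our knowledge, the reduction to Wiener noise for general semigroups and the description of the noises that admit it are new. Two classical ideas enter the proofs. One is Lyubich's uniqueness argument for the deterministic Cauchy problem, see \cite[Sec.4.1]{Pazy}. The other is the relation between Toeplitz operators and the angle between past and future, which goes back to Helson and Szeg\H{o} \cite{HS}, Widom and Devinatz; see \cite{Nik}.

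Section \ref{sc.prelim} fixes the notation, and Section \ref{sc.wiener} contains two estimates for Wiener integrals. The resolvent criterion is proved in Section \ref{sc.cauchy} and the reduction theorem in Section \ref{sc.reduction}. Section \ref{sc.fbm} treats fBm. In Section \ref{sc.examples} we derive explicit conditions for several classes of generators.

\section{Preliminaries}\label{sc.prelim}

All Banach and Hilbert spaces are real and separable. We complexify when necessary and extend adjoints complex linearly. Complex Hilbert spaces are regarded as real ones. The letter $X$ denotes a Hilbert space with scalar product $[\cdot,\cdot]$ and orthonormal basis $(e_k)$. Constants $c$ may change from line to line.

Let $A$ generate a strongly continuous semigroup $S$ on $V$. Fix $\omega$ larger than its growth bound and put
\[
L:=\omega-A,\qquad e^{-tL}:=e^{-\omega t}S(t),\qquad e^{-tL^*}:=(e^{-tL})^*.
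\]
The norm of $e^{-tL}$ decays exponentially. For $\Re z>0$ the operators
\begin{equation}\label{eq.powers}
L^{-z}v:=\frac1{\Gamma(z)}\int_0^\infty t^{z-1}e^{-tL}v\,\ud t
\end{equation}
are bounded and satisfy $L^{-z}L^{-z'}=L^{-z-z'}$.

We need noise coefficients with values in the extrapolation space of $A$. By a \emph{coefficient} we mean a formal product $G=LG_0$ with $G_0\in\L(X,V)$. It enters only through the mapping
\[
G^*\colon\D(A^*)\to X,\qquad G^*v^*:=G_0^*L^*v^*.
\]
This class of mappings does not depend on $\omega$. Every $G\in\L(X,V)$ is a coefficient, with $G_0=L^{-1}G$.

Our space of test functionals is $\T:=\D((A^*)^3)$. It is invariant under $S^*(t)$. The function $G^*S^*(\cdot)v^*$ is locally Lipschitz for $v^*\in\D((A^*)^2)$ and continuously differentiable for $v^*\in\T$. The operators $J_n:=n^3(n-A)^{-3}$ converge strongly to the identity, and $J_n^*V^*\subseteq\T$. In particular, a countable subset of $\T$ separates the points of $V$.

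For a Hilbert space $K$ let $\gamma(K,V)$ denote the separable Banach space of $\gamma$-radonifying operators, with norm $\norm{\cdot}_\gamma$. These operators form an ideal in which the finite rank operators are dense. The covariance operators of centred Gaussian vectors $\eta$ in $V$ are the operators $RR^*$ with $R$ $\gamma$-radonifying, and then $E\norm{\eta}^2=\norm{R}_\gamma^2$; see \cite{vN}.

We call a linear mapping $\Lambda\colon\T\to K$ \emph{radonifying} if $\Lambda=R^*|_\T$ for some $R\in\gamma(K,V)$. The operator $R$ is unique, and we say that it is \emph{associated} with $\Lambda$.

\begin{lemma}\label{le.radon}
Let $\Lambda\colon\T\to K$ be linear.
\begin{itemize}
\item[(a)] If $\norm{\Lambda v^*}\le c\norm{\Lambda_0v^*}$ for all $v^*\in\T$ and $\Lambda_0$ is radonifying, then $\Lambda$ is radonifying.
\item[(b)] Let $Z\colon\T\to L^2_P(\Omega;\R)$ be linear, with $Zv^*$ centred Gaussian of variance $\norm{\Lambda v^*}^2$. Then $\Lambda$ is radonifying if and only if there is a $V$-valued random variable $\eta$ with $\scapro{\eta}{v^*}=Zv^*$ for all $v^*\in\T$. In this case $\eta$ is Gaussian with covariance $RR^*$, where $R$ is associated with $\Lambda$.
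\end{itemize}
\end{lemma}

\begin{proof}
(a) There is a bounded operator $M$ with $\Lambda=M\Lambda_0$. If $R_0$ is associated with $\Lambda_0$, then $R_0M^*$ is associated with $\Lambda$.

(b) If $\eta$ exists, then each $J_n\eta$ is centred Gaussian, and hence so is $\eta$. Write its covariance as $R_0R_0^*$ with $R_0$ $\gamma$-radonifying. Then $\norm{\Lambda v^*}=\norm{R_0^*v^*}$ on $\T$, and (a) applies. The Gaussian measures with covariances $RR^*$ and $R_0R_0^*$ have the same image under each $J_n$, so they coincide.

Conversely, let $\Lambda$ be radonifying. By (a) we have $Z=R_1^*|_\T$ for some $R_1\in\gamma(\overline{Z(\T)},V)$. An orthonormal basis $(g_j)$ of $\overline{Z(\T)}$ consists of independent standard Gaussian variables, and $\eta:=\sum_j g_j\,R_1g_j$ has the required property.
\end{proof}

\section{Wiener integrals for noise with stationary increments}\label{sc.wiener}

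A \emph{spectral measure} is a non-zero symmetric Borel measure $\mu$ on $\R$ with $\int(1+\xi^2)^{-1}\mu(\ud\xi)<\infty$. For a function $f$ on $\R$ with values in $X_{\mathbb C}$ we write
\[
\hat f(\xi):=\int_\R e^{-\imath\xi t}f(t)\,\ud t,\qquad
\norm{f}_\mu^2:=\int_\R\norm{\hat f(\xi)}^2\,\mu(\ud\xi).
\]
If $\mu$ has density $w$ we write $\norm{f}_w$. Functions on $\R_+$ are extended by zero, and we identify $f$ with the element $\hat f$ of $K_\mu:=L^2_\mu(\R;X_{\mathbb C})$. The translations $\theta_tf=f(\cdot-t)$ define a strongly continuous group of isometries of $K_\mu$. The reflection $\rho f=f(-\,\cdot)$ also defines an isometry. The space $BV$ of integrable functions of bounded variation is mapped into $K_\mu$, because
\begin{equation}\label{eq.bv}
(1+\abs{\xi})\norm{\hat f(\xi)}\le\norm{f}_{L^1}+\operatorname{Var}(f).
\end{equation}

Let $(b_k)$ be independent, centred, real Gaussian processes with
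\[
E[b_k(s)b_k(t)]=\int_\R\hat\1_{[0,s]}\,\overline{\hat\1_{[0,t]}}\,\ud\mu .
\]
Every non-zero, centred, mean-square continuous Gaussian process that starts at zero and has stationary increments has such a covariance \cite[Ch.XI]{Doob}. We call the cylindrical process
\[
N(t)x:=\sum_k[e_k,x]\,b_k(t),\qquad x\in X,\ t\ge0,
\]
a \emph{noise with spectral measure $\mu$}. For $\mu(\ud\xi)=\ud\xi/2\pi$ it is a cylindrical Wiener process, denoted by $W$, and $\norm{\cdot}_\mu$ is the $L^2$-norm.

The Wiener integral of an $X$-valued step function satisfies $E\abs{\int f\,\ud N}^2=\norm{f}_\mu^2$. By \eqref{eq.bv} and dominated convergence, the integral and the isometry extend to all $X$-valued $f\in BV$ with compact support in $\R_+$.

For a weight $w$ and an interval $I$ put $w(I):=\int_Iw$. The weight belongs to the class $A_2$ if
\[
\sup_I\,\abs{I}^{-2}\,w(I)\,w^{-1}(I)<\infty,\qquad\text{where }w^{-1}:=1/w.
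\]
We use two standard properties of such weights, see \cite{HMW} and \cite[Ch.7]{Duo}. Firstly, the Hilbert transform is bounded on $L^2(w)$. Consequently,
\begin{equation}\label{eq.trunc}
\norm{\1_{[t,\infty)}f}_w\le c\norm{f}_w\qquad\text{for all }f\in BV,\ t\in\R.
\end{equation}
Secondly, there is an exponent $q<2$ such that
\begin{equation}\label{eq.growth}
w([\xi-r,\xi+r])\le c\,r^q\,w([\xi-1,\xi+1])\qquad\text{for all }\xi\in\R,\ r\ge1.
\end{equation}
Since $w^{-1}$ is also in $A_2$, both $w$ and $\abs{\log w}$ are integrable against $(1+\xi^2)^{-1}$.

Let $p(\xi):=\pi^{-1}(1+\xi^2)^{-1}$. The \emph{Poisson integral} of a spectral measure $\mu$ is the positive, even function $w_\mu:=p*\mu$. The corresponding inequalities for $p$ give
\begin{equation}\label{eq.peetre}
w_\mu(\xi+\zeta)\le2(1+\zeta^2)w_\mu(\xi),\qquad p*w_\mu\le2w_\mu.
\end{equation}
With $\varepsilon_\zeta(t):=e^{-\imath\zeta t}$, Fubini's theorem yields
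\begin{equation}\label{eq.average}
\norm{f}_{w_\mu}^2=\int_\R p(\zeta)\norm{\varepsilon_\zeta f}_\mu^2\,\ud\zeta.
\end{equation}

The first result allows us to replace $\mu$, which may be singular, by its Poisson integral on short time intervals.

\begin{lemma}\label{le.smooth}
If $w_\mu\in A_2$, then there are $\delta,c>0$ such that
\[
c^{-1}\norm{f}_{w_\mu}\le\norm{f}_\mu\le c\norm{f}_{w_\mu}
\]
for all $f\in BV$ supported in $[0,\delta]$.
\end{lemma}

\begin{proof}
Write $w=w_\mu$ and let $f$ be supported in $[0,\delta]$ with $\delta\le1$. All constants below are independent of $\delta$. For $m\in C^1([0,\delta])$ we have $mf=m(0)f+\int_0^\delta m'(t)\1_{[t,\infty)}f\,\ud t$. Thus \eqref{eq.trunc} implies
\begin{equation}\label{eq.mult}
\norm{mf}_w\le\Big(\abs{m(0)}+c\int_0^\delta\abs{m'(t)}\,\ud t\Big)\norm{f}_w.
\end{equation}
Put $h(t):=e^tf(t)$. Then $f(t)=e^{-\abs{t}}h(t)$, so that $\hat f=p*\hat h$. Jensen's inequality and \eqref{eq.mult} give the upper estimate
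\begin{equation}\label{eq.upper}
\norm{f}_\mu\le\norm{h}_w\le c\norm{f}_w.
\end{equation}

For the lower estimate we split the integral \eqref{eq.average} at $\abs{\zeta}=r\ge1$. If $\abs{\zeta}\le r$, then \eqref{eq.upper} and \eqref{eq.mult}, applied to $(\varepsilon_\zeta-1)f$, show that
\[
\norm{\varepsilon_\zeta f}_\mu\le\norm{f}_\mu+c\,r\delta\norm{f}_w.
\]
A dyadic decomposition together with \eqref{eq.growth} and \eqref{eq.peetre} yields
\[
\int_{\abs{\zeta}>r}p(\zeta)w(\xi-\zeta)\,\ud\zeta\le c\sum_{j\ge0}(2^jr)^{q-2}w(\xi)\le c\,r^{q-2}w(\xi).
\]
By \eqref{eq.upper} applied to $\varepsilon_\zeta f$, the part of \eqref{eq.average} over $\abs{\zeta}>r$ is therefore at most $c\,r^{q-2}\norm{f}_w^2$. Altogether,
\[
\norm{f}_w^2\le2\norm{f}_\mu^2+c\,(r^2\delta^2+r^{q-2})\norm{f}_w^2.
\]
Since $\norm{f}_w$ is finite, it remains to choose first $r$ large and then $\delta$ small.
\end{proof}

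Next we introduce the functions that will be applied to $L$. A \emph{filter} is a function of the form
\[
\phi(z)=(1+z)\int_0^\infty e^{-zs}k(s)\,\ud s,\qquad\Re z>0,
\]
with $k\in L^2(\R_+;\R)$. It is called \emph{outer} if $\phi(z)/(1+z)$ is an outer function in the Hardy space $H^2$ of the right half-plane. For every even $w\in A_2$, the integrability properties noted above provide an outer filter with $\abs{\phi(\imath\xi)}^2=w(\xi)$ almost everywhere.

For $G\in\L(X,V)$ we define the coefficient
\[
\phi(L)G:=LG_0,\qquad G_0x:=(L^{-1}+\operatorname{Id})\int_0^\infty k(s)e^{-sL}Gx\,\ud s.
\]
If $f\in C^1(\R_+;X_{\mathbb C})$ and both $f$ and $f'$ decay exponentially, we put
\[
(\Phi f)(t):=\int_0^\infty k(s)(f-f')(t+s)\,\ud s,\qquad t\ge0.
\]
For $v^*\in\T$ these definitions are related by
\begin{equation}\label{eq.filter}
f(t)=G^*e^{-tL^*}v^*\quad\Longrightarrow\quad(\Phi f)(t)=(\phi(L)G)^*e^{-tL^*}v^*.
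\end{equation}
The following lemma is the classical Toeplitz operator argument in our notation.

\begin{lemma}\label{le.toeplitz}
Let $w\in A_2$ be even and let $\phi$ be an outer filter with $\abs{\phi(\imath\xi)}^2=w(\xi)$. Then all $f$ as above satisfy
\[
c^{-1}\norm{f}_w\le\norm{\Phi f}_{L^2(\R_+)}\le c\norm{f}_w.
\]
\end{lemma}

\begin{proof}
By summing over coordinates we may assume that $f$ is scalar. The function $h:=\1_{\R_+}(f-f')$ has Fourier transform $(1-\imath\xi)\hat f(\xi)+f(0)$. Hence the function $t\mapsto\int_0^\infty k(s)h(t+s)\,\ud s$ on $\R$, which agrees with $\Phi f$ on $\R_+$, has Fourier transform
\[
\phi(-\imath\xi)\hat f(\xi)+f(0)\hat k(-\xi).
\]
The second term belongs to the space $H_-$ of Fourier transforms of functions in $L^2(\R_-)$. It follows that $\sqrt{2\pi}\norm{\Phi f}_{L^2(\R_+)}$ is the distance in $L^2(\R)$ from $\phi(-\imath\,\cdot)\hat f$ to $H_-$.

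Since $\phi$ is outer, the Beurling--Lax theorem \cite{Nik} states that the right translates of $k$ span a dense subspace of $L^2(\R_+)$. Equivalently, the functions
\[
e^{\imath\xi r}\hat k(-\xi)=\phi(-\imath\xi)\hat u_r(\xi),\qquad u_r(t):=e^{t+r}\1_{(-\infty,-r)}(t),\quad r\ge0,
\]
span a dense subspace of $H_-$. Therefore
\[
\sqrt{2\pi}\norm{\Phi f}_{L^2(\R_+)}=\inf\big\{\norm{f-u}_w:\ u\in\operatorname{span}\{u_r:r\ge0\}\big\}.
\]
The choice $u=0$ gives the upper estimate. The lower one follows from \eqref{eq.trunc}, because $f=\1_{\R_+}(f-u)$.
\end{proof}

\section{The Cauchy problem}\label{sc.cauchy}

Let $N$ be a noise with an arbitrary spectral measure $\mu$, let $G$ be a coefficient and let $y_0\in V$. We consider
\begin{equation}\label{eq.cauchy}
\ud Y(t)=AY(t)\,\ud t+G\,\ud N(t),\qquad t\in[0,T],\qquad Y(0)=y_0.
\end{equation}

\begin{defin}\label{de.weak}
A jointly measurable $V$-valued process $Y$ is a \emph{weak solution} of \eqref{eq.cauchy} if $\scapro{Y(\cdot)}{v^*}$ is almost surely integrable for each $v^*\in V^*$, and if for each $v^*\in\D(A^*)$ and $t\in[0,T]$, almost surely,
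\begin{equation}\label{eq.weak}
\scapro{Y(t)}{v^*}=\scapro{y_0}{v^*}+\int_0^t\scapro{Y(s)}{A^*v^*}\,\ud s+N(t)(G^*v^*).
\end{equation}
\end{defin}

In \cite{IR} solutions are required to be weakly Bochner regular. This property implies the integrability demanded above, and it holds for every process with paths in $L^2([0,T];V)$. Theorem \ref{th.cauchy} will thus show that the two notions of solution coincide.

For $v^*\in\D((A^*)^2)$ define
\[
\Lambda_tv^*:=\1_{[0,t]}G^*S^*(\cdot)v^*\in K_\mu,\qquad
Z(t)v^*:=\int_0^tG^*S^*(t-s)v^*\,\ud N(s).
\]
The integrand of $Z(t)v^*$ is $\theta_t\rho\Lambda_tv^*$, so its variance is $\norm{\Lambda_tv^*}_\mu^2$. By \eqref{eq.bv}, the mapping $t\mapsto\Lambda_tv^*$ is continuous and
\begin{equation}\label{eq.Zbound}
\norm{Z(T)v^*}_{L^2_P}\le c\norm{(L^*)^2v^*}.
\end{equation}
We use jointly measurable versions of the mean-square continuous processes $Z(\cdot)v^*$. For $v^*\in\T$ and $f=G^*S^*(\cdot)v^*$ we have
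\[
\int_0^t\1_{[0,s]}(r)f'(s-r)\,\ud s=\1_{[0,t]}(r)\big(f(t-r)-f(0)\big).
\]
Taking Fourier transforms in $r$ shows that this also holds as a Bochner integral in $K_\mu$. Applying the Wiener integral we obtain
\begin{equation}\label{eq.Zweak}
Z(t)v^*=\int_0^tZ(s)A^*v^*\,\ud s+N(t)(G^*v^*)\qquad\text{for all }v^*\in\T.
\end{equation}

\begin{prop}\label{pr.repr}
Every weak solution $Y$ satisfies, for each $t\in[0,T]$ and $v^*\in\T$, almost surely,
\begin{equation}\label{eq.repr}
\scapro{Y(t)}{v^*}=\scapro{S(t)y_0}{v^*}+Z(t)v^*.
\end{equation}
\end{prop}

\begin{proof}
After subtracting $S(\cdot)y_0$ we may assume $y_0=0$. Put $\Delta(t)v^*:=\scapro{Y(t)}{v^*}-Z(t)v^*$. By \eqref{eq.weak} and \eqref{eq.Zweak},
\begin{equation}\label{eq.diff}
\Delta(t)v^*=\int_0^t\Delta(s)A^*v^*\,\ud s\qquad\text{for all }v^*\in\T.
\end{equation}
Fix $u^*\in\D((A^*)^2)$ and let $v_n^*:=(n-A^*)^{-1}u^*\in\T$ for large integers $n$. Denote the right hand side of \eqref{eq.diff} for $v^*=v_n^*$ by $y_n(t)$. Since $A^*v_n^*=nv_n^*-u^*$, Fubini's theorem shows that, almost surely, $y_n'=ny_n-\Delta(\cdot)u^*$ almost everywhere. Hence
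\[
\int_0^Te^{n(T-s)}\Delta(s)u^*\,\ud s=Z(T)v_n^*-\scapro{Y(T)}{v_n^*}.
\]
Both $\norm{v_n^*}$ and $\norm{(L^*)^2v_n^*}$ are $O(1/n)$. By \eqref{eq.Zbound} the series $\sum_nE\abs{Z(T)v_n^*}^2$ converges. Thus the right hand side tends to zero almost surely.

A continuous function $h$ with $\sup_n\abs{\int_0^Te^{ns}h(s)\,\ud s}<\infty$ vanishes on $[0,T]$, see \cite[Le.4.1.1]{Pazy}. An integration by parts, with the primitive $-\int_s^Th$, extends this to integrable $h$. Consequently, almost surely, $\Delta(\cdot)u^*=0$ almost everywhere. Taking $u^*=A^*v^*$ in \eqref{eq.diff} completes the proof.
\end{proof}

The criterion for existence involves the mapping
\[
\Lambda^\omega\colon\T\to K_\mu,\qquad(\Lambda^\omega v^*)(t):=\1_{\R_+}(t)\,G^*e^{-tL^*}v^*.
\]
In the frequency variable, $\Lambda^\omega v^*$ is the function $\xi\mapsto G^*(\omega+\imath\xi-A^*)^{-1}v^*$.

\begin{theo}\label{th.cauchy}
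The following are equivalent:
\begin{itemize}
\item[(a)] the Cauchy problem \eqref{eq.cauchy} has a weak solution;
\item[(b)] $\Lambda_t\colon\T\to K_\mu$ is radonifying for every $t\in[0,T]$;
\item[(c)] $\Lambda^\omega\colon\T\to K_\mu$ is radonifying.
\end{itemize}
In this situation the solution is unique up to modification and is determined by \eqref{eq.repr}. It is mean-square continuous and has paths in $L^2([0,T];V)$. In particular, the conditions do not depend on $T$, $y_0$ or $\omega$.
\end{theo}

\begin{proof}
(a) $\Rightarrow$ (b) and uniqueness follow from Proposition \ref{pr.repr} and Lemma \ref{le.radon}.

(b) $\Rightarrow$ (c): let $R_t$ be associated with $\Lambda_t$. The semigroup law gives $\Lambda_{t+s}=\Lambda_t+\theta_t\Lambda_sS^*(t)$, that is,
\begin{equation}\label{eq.cocycle}
R_t=R_{t+s}-S(t)R_s\theta_t^*\qquad\text{for }s,t\ge0,\ s+t\le T.
\end{equation}
The functionals $R\mapsto\scapro{Rh}{v^*}$, with $h\in K_\mu$ and $v^*\in\T$, separate the points of the separable space $\gamma(K_\mu,V)$. They therefore generate its Borel $\sigma$-algebra \cite[Ch.I]{VTC}. As they are continuous along $t\mapsto R_t$, this mapping is strongly measurable.

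Choose $n$ such that $F:=\{t\in[0,T]:\norm{R_t}_\gamma\le n\}$ has positive measure. By Steinhaus' theorem $F-F$ contains an interval $[0,\delta]$ with $\delta>0$. By \eqref{eq.cocycle}, $\norm{R_t}_\gamma$ is bounded on this interval. We can thus define in $\gamma(K_\mu,V)$
\[
R_\delta^\omega:=e^{-\omega\delta}R_\delta+\omega\int_0^\delta e^{-\omega t}R_t\,\ud t,\qquad
R^\omega:=\sum_{j=0}^\infty e^{-j\delta L}R_\delta^\omega\theta_{j\delta}^*,
\]
where the series converges absolutely. The operator $R_\delta^\omega$ is associated with $\1_{[0,\delta]}\Lambda^\omega$, and the $j$-th summand with $\1_{[j\delta,(j+1)\delta]}\Lambda^\omega$. By \eqref{eq.bv} and dominated convergence, $R^\omega$ is associated with $\Lambda^\omega$.

(c) $\Rightarrow$ (a): we may assume $y_0=0$. Let $R^\omega$ be associated with $\Lambda^\omega$ and put
\[
R_t^\omega:=R^\omega-e^{-tL}R^\omega\theta_t^*,\qquad
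R_t:=e^{\omega t}R_t^\omega-\omega\int_0^te^{\omega s}R_s^\omega\,\ud s.
\]
Approximating $R^\omega$ by finite rank operators shows that $R_t^\omega$ is continuous in $t$ for the norm $\norm{\cdot}_\gamma$. The same then holds for $R_t$ and $R_t\rho^*\theta_t^*$. These three operators are associated with $\1_{[0,t]}\Lambda^\omega$, $\Lambda_t$ and $\theta_t\rho\Lambda_t$, respectively.

Lemma \ref{le.radon}, applied to $Z(t)$ and to its increments, provides a mean-square continuous $V$-valued process $Y$ with $\scapro{Y(t)}{v^*}=Z(t)v^*$ on $\T$. We choose a jointly measurable version, whose paths lie in $L^2([0,T];V)$ almost surely.

Let $v^*\in\D(A^*)$. Both $J_n^*v^*$ and $A^*J_n^*v^*$ are in $\T$, so \eqref{eq.Zweak} gives
\[
\scapro{J_nY(t)}{v^*}=\int_0^t\scapro{J_nY(s)}{A^*v^*}\,\ud s+N(t)(G_0^*J_n^*L^*v^*).
\]
The first two terms converge in $L^2_P(\Omega;\R)$ by dominated convergence. The last one converges weakly to $N(t)(G^*v^*)$, since its argument converges weakly in $X$. This proves \eqref{eq.weak}.
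\end{proof}

\section{Reduction to Wiener noise}\label{sc.reduction}

For a filter $\phi$ and $G\in\L(X,V)$ we compare \eqref{eq.cauchy} with
\begin{equation}\label{eq.wiener}
\ud Y(t)=AY(t)\,\ud t+\phi(L)G\,\ud W(t).
\end{equation}

\begin{theo}\label{th.reduction}
For a spectral measure $\mu$ the following are equivalent:
\begin{itemize}
\item[(a)] the Poisson integral $w_\mu$ belongs to $A_2$;
\item[(b)] there is a filter $\phi$ such that, for all choices of $X$, $V$, $A$, $\omega$ and $G\in\L(X,V)$, equation \eqref{eq.cauchy} has a weak solution if and only if \eqref{eq.wiener} has one.
\end{itemize}
In this situation any outer filter with $\abs{\phi(\imath\xi)}^2=w_\mu(\xi)$ can be used in (b).
\end{theo}

\begin{proof}
We write $w=w_\mu$.

(a) $\Rightarrow$ (b): by Theorem \ref{th.cauchy} we may take for $T$ the number $\delta$ from Lemma \ref{le.smooth}. Lemmas \ref{le.smooth} and \ref{le.radon} show that condition (b) of that theorem holds for $\mu$ if and only if it holds for $w(\xi)\,\ud\xi$. Hence \eqref{eq.cauchy} is solvable if and only if $\Lambda^\omega$ is radonifying for the norm $\norm{\cdot}_w$. By Lemmas \ref{le.toeplitz} and \ref{le.radon} this means that $\Phi\Lambda^\omega\colon\T\to L^2(\R_+;X)$ is radonifying. In view of \eqref{eq.filter}, this is condition (c) of Theorem \ref{th.cauchy} for equation \eqref{eq.wiener}.

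(b) $\Rightarrow$ (a): we only use $\omega=0$. Call $(X,V,L,G)$ a \emph{test system} if $G$ is bounded, $\norm{e^{-tL}}\le e^{1-t}$ for all $t\ge0$, and both equations are solvable. Let $R$ and $R'$ be the operators given by Theorem \ref{th.cauchy}(c) for \eqref{eq.cauchy} and \eqref{eq.wiener}, respectively.

\emph{Step 1.} We claim that there is a constant $c$ such that the operator norms satisfy
\begin{equation}\label{eq.opnorm}
c^{-1}\norm{R}\le\norm{R'}\le c\norm{R}
\end{equation}
for all test systems. Suppose that the second inequality fails; the first is treated by exchanging $R$ and $R'$. After rescaling the coefficients we find test systems $(X_n,V_n,L_n,G_n)$ with $\norm{R_n}\le2^{-n}$ and $\norm{R_n'}=1$.

Let $\eta_{n,j}$ and $\eta_{n,j}'$, for $n,j\ge1$, be independent centred Gaussian vectors in $V_n$ with covariances $R_nR_n^*$ and $R_n'(R_n')^*$. By Gaussian concentration \cite{Ledoux}, $\norm{\eta_{n,j}}-E\norm{\eta_{n,j}}$ is subgaussian with variance parameter $\norm{R_n}^2$. Therefore
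\[
E\max_{j\le m}\norm{\eta_{n,j}}\le\norm{R_n}_\gamma+2^{-n}\sqrt{2\log m}.
\]
On the other hand, there is a unit functional $v_n^*$ with $\norm{(R_n')^*v_n^*}\ge3/4$. The maximum of $m$ independent standard Gaussian variables, divided by $\sqrt{2\log m}$, tends to one in probability. We can thus choose $m_n$ so large that $a_n:=\sqrt{2\log m_n}$ satisfies $a_n\ge\norm{G_n}$ and
\begin{equation}\label{eq.maxima}
E\max_{j\le m_n}\norm{a_n^{-1}\eta_{n,j}}\le2^{1-n},\qquad
P\Big(\max_{j\le m_n}\norm{a_n^{-1}\eta_{n,j}'}\ge\tfrac12\Big)\ge\tfrac12.
\end{equation}

Let $V$ be the $c_0$-sum consisting of $m_n$ copies of $V_n$ for each $n$, and let $X$ be the corresponding $\ell^2$-sum of the spaces $X_n$. On each copy of the $n$-th system use the semigroup $e^{-tL_n}$ and the coefficient $a_n^{-1}G_n$. This defines a strongly continuous, exponentially stable semigroup on $V$ and an operator $G\in\L(X,V)$. For $v^*=(v_{n,j}^*)\in\T$, orthogonality in $X$ gives
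\[
\norm{\Lambda^0v^*}_\mu^2=\sum_n\sum_{j\le m_n}a_n^{-2}\norm{R_n^*v_{n,j}^*}^2.
\]
The same formula with $R_n'$ holds for equation \eqref{eq.wiener}.

By the first part of \eqref{eq.maxima}, the family $(a_n^{-1}\eta_{n,j})$ is a random element of $V$. Hence \eqref{eq.cauchy} is solvable, by Lemma \ref{le.radon} and Theorem \ref{th.cauchy}. If \eqref{eq.wiener} were solvable, there would be a Gaussian vector in $V$ whose coordinates have the joint law of $(a_n^{-1}\eta'_{n,j})$. Its coordinates would tend to zero almost surely, contrary to the second part of \eqref{eq.maxima}. This contradicts (b) and proves \eqref{eq.opnorm}.

\emph{Step 2.} Take $V=X=\R^2$, identified with $\mathbb C$, let $G=\operatorname{Id}$, and let $L$ be multiplication by $1+\imath\zeta$. By the symmetry of $\mu$,
\[
\norm{R}^2=\int_\R\frac{\mu(\ud\xi)}{1+(\xi-\zeta)^2}=\pi w(\zeta),\qquad
\norm{R'}^2=\tfrac12\abs{\phi(1+\imath\zeta)}^2.
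\]
Thus \eqref{eq.opnorm} implies
\begin{equation}\label{eq.symbol}
\abs{\phi(1+\imath\zeta)}^2\le c\,w(\zeta)\qquad\text{for all }\zeta\in\R.
\end{equation}

\emph{Step 3.} Let $V$ be the space of continuous functions on $\R_+$ that vanish on $[1,\infty)$, with the supremum norm and the semigroup $e^{-tL}v=v(t+\cdot)$. For real $h\in C_c^\infty((-1,1))$ put $f(t):=e^{-t}h(t)$ for $t\ge0$. Let $X=\R$ and $G1=f$. Then $\phi(L)G1=\Phi f$ is again a smooth element of $V$.

By \eqref{eq.bv}, the mapping $r\mapsto\1_{\R_+}f(r+\cdot)$ is Lipschitz from $\R_+$ to $K_\mu$. By Kolmogorov's continuity theorem, the Gaussian process $r\mapsto\int_0^\infty f(r+t)\,\ud N(t)$ has a version with paths in $V$. This version induces $v^*\mapsto\int\Lambda^0v^*\,\ud N$. The same argument applies to $\Phi f$ and $W$. We have therefore obtained a test system, with
\[
\norm{R}=\sup_{r\ge0}\norm{\1_{\R_+}f(r+\cdot)}_\mu\ge\norm{f}_\mu,\qquad
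\norm{R'}=\norm{\Phi f}_{L^2(\R_+)}.
\]
Fourier inversion gives
\[
(\Phi f)(t)=\frac{e^{-t}}{2\pi}\int_\R\phi(1-\imath\xi)e^{\imath\xi t}\hat h(\xi)\,\ud\xi.
\]
Put $m_0(t):=\1_{\R_+}(t)e^{-t}$. From \eqref{eq.opnorm}, Plancherel's theorem and \eqref{eq.symbol} we conclude that $\norm{m_0h}_\mu\le c\norm{h}_w$. Taking real and imaginary parts extends this to complex $h$. Now replace $h$ by $\varepsilon_\zeta h$, square, and integrate against $p(\zeta)$. By \eqref{eq.average} and \eqref{eq.peetre},
\begin{equation}\label{eq.local}
\norm{m_0h}_w\le c\norm{h}_w\qquad\text{for all }h\in C_c^\infty((-1,1)).
\end{equation}

\emph{Step 4.} We finish with the usual testing argument for the $A_2$ condition. Fix $\chi\in C_c^\infty((-1,1))$ with $\chi(0)=1$ and put $m:=m_0\chi$. By Minkowski's inequality and \eqref{eq.peetre}, multiplication by $\chi$ is bounded for $\norm{\cdot}_w$. Hence \eqref{eq.local}, applied to $\chi h$, gives
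\[
\int_\R\abs{\hat m*\hat h}^2w\le c\int_\R\abs{\hat h}^2w
\]
whenever $\hat h$ is bounded and compactly supported. Integration by parts shows that $\imath\xi\hat m(\xi)\to1$ as $\abs{\xi}\to\infty$. Choose $\ell_0>0$ such that $\Re(\imath\xi\hat m(\xi))\ge1/2$ for $\abs{\xi}\ge\ell_0$.

Let $I$ and $J$ be intervals of length $\ell\ge\ell_0$ at distance $\ell$ from each other, and take $\hat h=w^{-1}\1_I$. Then $\abs{\hat m*\hat h}\ge w^{-1}(I)/(6\ell)$ on $J$. It follows that $w(J)\,w^{-1}(I)\le c\ell^2$, and by symmetry $w(I)\,w^{-1}(J)\le c\ell^2$. Multiplying these inequalities and using $w(J)\,w^{-1}(J)\ge\ell^2$, we obtain $w(I)\,w^{-1}(I)\le c\ell^2$. For intervals shorter than $\ell_0$ this bound follows from \eqref{eq.peetre}. Thus $w\in A_2$.
\end{proof}

An $A_2$ weight is never integrable over $\R$. Hence no noise with a finite spectral measure admits a reduction. Note also that Step 1 uses $c_0$-sums. We do not claim that (a) is necessary if (b) is required only for Hilbert spaces $V$.

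\section{Cylindrical fractional Brownian motion}\label{sc.fbm}

By \cite[Th.4.3]{IR}, a cylindrical fBm in $U$ has the form $B(t)u^*=\sum_k\scapro{ie_k}{u^*}b_k(t)$, with $i\in\L(X,U)$ and independent standard fBms $b_k$. Thus \eqref{eq.fbm} is equation \eqref{eq.cauchy} with
\[
G=Ci,\qquad\mu(\ud\xi)=\mu_H(\ud\xi):=\frac{\Gamma(2H+1)\sin\pi H}{2\pi}\,\abs{\xi}^{1-2H}\,\ud\xi;
\]
see \cite{PT} for the spectral measure. The density of $\mu_H$ belongs to $A_2$, because $\abs{1-2H}<1$. Its homogeneity allows us to replace Lemma \ref{le.toeplitz} by an identity. We pass to complex powers by the Mellin transform, a device familiar from the theory of square functions, see e.g.\ \cite{CDMY}. The coefficient $L^{1/2-H}G$ is understood as $LG_0$ with $G_0=L^{-1/2-H}G$.

\begin{prop}\label{pr.mellin}
For $G\in\L(X,V)$ and $v^*\in\T$ put
\[
f(t):=G^*e^{-tL^*}v^*,\quad g(t):=(L^{1/2-H}G)^*e^{-tL^*}v^*,\quad F(z):=(L^{-z}G)^*v^*.
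\]
Then
\begin{align}
\norm{f}_{\mu_H}^2&=\frac{\Gamma(2H+1)\sin\pi H}{2}\int_\R\frac{\cosh\pi y}{\sinh^2\pi y+\sin^2\pi H}\,\norm{F(H+\imath y)}^2\,\ud y,\label{eq.mellinf}\\
\norm{g}_{L^2(\R_+)}^2&=\frac12\int_\R\frac{1}{\cosh\pi y}\,\norm{F(H+\imath y)}^2\,\ud y.\label{eq.melling}
\end{align}
Consequently,
\begin{equation}\label{eq.sharp}
\Gamma(2H+1)\sin(\pi H)\,\norm{g}_{L^2(\R_+)}^2\le\norm{f}_{\mu_H}^2\le\frac{\Gamma(2H+1)}{\sin\pi H}\,\norm{g}_{L^2(\R_+)}^2,
\end{equation}
and both constants are optimal.
\end{prop}

\begin{proof}
Plancherel's theorem for the Mellin transform reads
\[
\int_0^\infty\norm{h(t)}^2t^{2\sigma-1}\,\ud t=\frac1{2\pi}\int_\R\Big\lVert\int_0^\infty t^{\sigma+\imath y-1}h(t)\,\ud t\Big\rVert^2\ud y.
\]
By \eqref{eq.powers}, the Mellin transform of $g$ at $\frac12+\imath y$ is $\Gamma(\frac12+\imath y)F(H+\imath y)$. Since $\abs{\Gamma(\frac12+\imath y)}^2=\pi/\cosh\pi y$, we obtain \eqref{eq.melling}.

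The Laplace transform $\tilde f$ of $f$ is holomorphic near the closed right half-plane. On that half-plane it is $O((1+\abs{\lambda})^{-1})$. For $z=H+\imath y$, Fubini's theorem and \eqref{eq.powers} give
\[
\int_0^\infty\lambda^{-z}\tilde f(\lambda)\,\ud\lambda=\Gamma(1-z)\Gamma(z)F(z)=\frac{\pi}{\sin\pi z}F(z).
\]
We rotate the path of integration to the rays $\pm\imath\R_+$ and get
\[
\int_0^\infty\xi^{-z}\hat f(\pm\xi)\,\ud\xi=e^{\pm\imath\pi(z-1)/2}\frac{\pi}{\sin\pi z}F(z).
\]
The squared modulus of the factor in front of $F(z)$ is $\pi^2e^{\mp\pi y}/(\sinh^2\pi y+\sin^2\pi H)$. Applying Plancherel's theorem with $\sigma=1-H$ and adding the two terms yields \eqref{eq.mellinf}.

The quotient $\cosh^2\pi y/(\sinh^2\pi y+\sin^2\pi H)$ has maximum $1/\sin^2\pi H$, attained at $y=0$. Its infimum is $1$, approached as $\abs{y}\to\infty$. This proves \eqref{eq.sharp}.

For optimality take $\omega=0$, the nilpotent left shift on $V=L^2(0,a)$, and $X=\R$ with $G1=f_0\in C_c^\infty((0,a))$, where $a>0$ is arbitrary. If non-negative $v^*\in C_c^\infty((0,a))$ of integral one concentrate at zero, then $f$ tends to $f_0$ in $C_c^\infty((0,\infty))$. The Mellin transforms of such functions $f_0$ on the line $\Re z=H$ are the Fourier transforms of all real test functions on $\R$. Hence $\Gamma(H+\imath y)F(H+\imath y)$ can approximate any real, even test function of $y$ in the Schwartz topology. Since $\abs{\Gamma(H+\imath y)}^{-2}/\cosh\pi y$ grows at most polynomially, the integrals in \eqref{eq.mellinf} and \eqref{eq.melling} converge along the approximation. Test functions supported near $y=0$, or at large $\abs{y}$, show that neither constant can be improved.
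\end{proof}

We recall the terminology of \cite{IR}. The space $\M$ is the completion, for $\norm{\cdot}_{\mu_H}$, of the $X$-valued step functions on $[0,T]$. It is a closed subspace of $K_{\mu_H}$. It embeds continuously into $L^2([0,T];X)$ if $H\le1/2$, and the reverse embedding holds if $H\ge1/2$. A function $\Psi\colon[0,T]\to\L(U,V)$ belongs to $\mathcal I$ if every function $f=i^*\Psi^*(\cdot)v^*$, $v^*\in V^*$, lies in $\M$ and, in case $H>1/2$, satisfies
\[
\int_0^T\int_0^T\norm{f(s)}\norm{f(t)}\abs{s-t}^{2H-2}\,\ud s\,\ud t<\infty.
\]
By \cite[Th.5.5]{IR}, $\Psi\in\mathcal I$ is stochastically integrable if and only if $v^*\mapsto i^*\Psi^*(\cdot)v^*$ is the adjoint of an operator in $\gamma(\M,V)$.

\begin{theo}\label{th.fbm}
Let $H\in(0,1)$, let $A$ be the generator of any strongly continuous semigroup on $V$, and let $C\in\L(U,V)$. Then the following are equivalent:
\begin{itemize}
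\item[(a)] the Cauchy problem \eqref{eq.fbm} has a weak solution;
\item[(b)] $S(\cdot)C$ belongs to $\mathcal I$ and is stochastically integrable;
\item[(c)] the equation $\ud Y(t)=AY(t)\,\ud t+(\omega-A)^{1/2-H}Ci\,\ud W(t)$ has a weak solution;
\item[(d)] the mapping from $\T$ to $L^2(\R;X_{\mathbb C})$ that sends $v^*$ to
\[
y\mapsto e^{-\pi\abs{y}/2}\big((\omega-A)^{-H-\imath y}Ci\big)^*v^*
\]
is radonifying.
\end{itemize}
In this situation the solution of \eqref{eq.fbm} is unique and weakly Bochner regular, and
\[
Y(t)=S(t)y_0+\int_0^tS(t-s)C\,\ud B(s)\qquad\text{for all }t\in[0,T].
\]
\end{theo}

\begin{proof}
The equivalence of (a), (c) and (d) follows from Theorem \ref{th.cauchy}, Proposition \ref{pr.mellin} and Lemma \ref{le.radon}(a).

(b) $\Rightarrow$ (a): the mapping $\Lambda_T$ is radonifying. By \eqref{eq.trunc} we have $\norm{\Lambda_tv^*}_{\mu_H}\le c\norm{\Lambda_Tv^*}_{\mu_H}$ for $t\le T$. Thus every $\Lambda_t$ is radonifying and Theorem \ref{th.cauchy} applies.

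(a) $\Rightarrow$ (b): by Theorem \ref{th.cauchy} and Lemma \ref{le.radon}(a), there is $R\in\gamma(\M,V)$ associated with $\Lambda_T$. Let $v^*\in V^*$. The functions $G^*S^*(\cdot)J_n^*v^*=R^*J_n^*v^*$ converge weakly in $\M$ to $R^*v^*$. By dominated convergence they also converge weakly in $L^2([0,T];X)$ to $G^*S^*(\cdot)v^*$. One of the two spaces embeds continuously into the other, so the limits agree:
\[
i^*C^*S^*(\cdot)v^*=R^*v^*\in\M.
\]
This function is bounded, so the additional requirement for $H>1/2$ holds as well. This proves (b).

The same argument applies to $\1_{[0,t]}S(t-\cdot)C$. The remaining assertions therefore follow from Theorem \ref{th.cauchy} and \eqref{eq.repr}.
\end{proof}

\section{Examples: explicit conditions for existence}\label{sc.examples}

In a Hilbert space the $\gamma$-radonifying operators are the Hilbert--Schmidt operators. The criterion then becomes the convergence of one integral, whatever the semigroup.

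\begin{coroll}\label{co.hilbert}
Let $V$ be a Hilbert space and $G\in\L(X,V)$. Then \eqref{eq.cauchy} has a weak solution if and only if
\begin{equation}\label{eq.HS}
\int_\R\norm{(\omega+\imath\xi-A)^{-1}G}_{HS}^2\,\mu(\ud\xi)<\infty.
\end{equation}
\end{coroll}

\begin{proof}
If \eqref{eq.HS} holds, the resolvent formula for $\Lambda^\omega$ defines a Hilbert--Schmidt operator on all of $V^*$. Conversely, let $R$ be associated with $\Lambda^\omega$. Since $J_n^*v^*\to v^*$ in norm, $R^*v^*$ is given by the resolvent formula for every $v^*\in V^*$. Summing over an orthonormal basis shows that the integral in \eqref{eq.HS} equals $\norm{R}_{HS}^2$.
\end{proof}

For groups and for many analytic semigroups, the reduction leads to a condition on a single power of $L$.

\begin{coroll}
Let $H\in(0,1)$.
\begin{itemize}
\item[(a)] Suppose that $V$ has Pisier's property $(\alpha)$, for example $V=L^p$ with $1\le p<\infty$, and that $L$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$. Then \eqref{eq.fbm} has a weak solution if and only if $L^{-H}Ci\in\gamma(X,V)$.
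\item[(b)] Suppose that $V$ is a Hilbert space and that $A$ generates a group. Then \eqref{eq.fbm} has a weak solution if and only if $L^{1/2-H}Ci$ maps $X$ into $V$ and is Hilbert--Schmidt.
\end{itemize}
\end{coroll}

\begin{proof}
By Theorem \ref{th.fbm} we may consider Wiener noise with the coefficient $G_1:=L^{1/2-H}Ci=LG_0$.

(a) Under these assumptions Abreu et al.\ \cite[Th.1.1 and Sec.2]{AHN} prove the following. There is $R\in\gamma(L^2(\R_+;X),V)$ with $(R^*v^*)(t)=G_1^*e^{-tL^*}v^*$ for all $v^*\in\D(A^*)$ if and only if $L^{-1/2}G_1\in\gamma(X,V)$. It suffices to have this identity on $\T$, as one sees by inserting $J_n^*v^*$ and taking weak limits. Now apply Theorem \ref{th.cauchy}.

(b) For a group, $\int_0^\infty\norm{e^{-tL}v}^2\,\ud t$ is comparable with $\norm{v}^2$. For Wiener noise and bounded $G$, Plancherel's theorem thus shows that the integral in \eqref{eq.HS} is comparable with $\norm{G}_{HS}^2$. This proves sufficiency. Conversely, let $R$ be the operator given by Theorem \ref{th.cauchy}(c) for $G_1$. The bounded coefficient $LJ_nG_0$ corresponds to $J_nR$, and $J_nR\to R$ in the Hilbert--Schmidt norm. Hence $(LJ_nG_0)$ is a Cauchy sequence of Hilbert--Schmidt operators. Since $L$ is closed, $G_0$ maps into $\D(L)$ and the limit is $LG_0$.
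\end{proof}

\begin{example}
Let $V$ be a Hilbert space whose complexification has an orthonormal basis $(f_k)$ with $Lf_k=\lambda_kf_k$, and put $q_k:=\norm{(Ci)^*f_k}$. Poisson's formula for the harmonic function $\Re(z^{1-2H})$ gives
\[
\int_\R\frac{\mu_H(\ud\xi)}{\abs{\lambda+\imath\xi}^2}=\frac{\Gamma(2H+1)}{2}\,\frac{\Re(\lambda^{1-2H})}{\Re\lambda}\qquad\text{for }\Re\lambda>0.
\]
Here $\Re(\lambda^{1-2H})$ lies between $\sin(\pi H)\abs{\lambda}^{1-2H}$ and $\abs{\lambda}^{1-2H}$. By Corollary \ref{co.hilbert}, equation \eqref{eq.fbm} has a weak solution if and only if
\[
\sum_{k}\frac{q_k^2\,\abs{\lambda_k}^{1-2H}}{\Re\lambda_k}<\infty.
\]
For unitary groups this reads $\sum_kq_k^2\abs{\lambda_k}^{1-2H}<\infty$. For self-adjoint generators it reads $\sum_kq_k^2\lambda_k^{-2H}<\infty$. Thus the sufficient condition for the heat equation in \cite[Th.7.1]{IR} is also necessary, in agreement with \cite{TTV}.
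\end{example}

\end{document}
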